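# Real zeros and a refined symmetry for ascents in (201,210)-avoiding inversion sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin proved Lin's symmetry conjecture bijectively, and showed that the ascent polynomial of the inversion sequences avoiding 201 and 210 is γ-positive. We strengthen both results. We prove that this polynomial has only simple negative zeros, even when descents carry an arbitrary positive weight. We also construct one involution of the whole class that complements the number of ascents, preserves the descent tops, and exchanges the tops of the 100-patterns with the tops of the 101-patterns. Finally, γ-positivity persists when the two entries of every descent are prescribed.

## 1. Introduction

Let $\mathbf I_n$ be the set of integer words $e_1\cdots e_n$ with $0\le e_i<i$. Write $\operatorname{asc}$, $\operatorname{des}$ and $\operatorname{plat}$ for the numbers of indices $i$ with $e_i<e_{i+1}$, $e_i>e_{i+1}$ and $e_i=e_{i+1}$. Let $\mathrm{DP}(e)$ be the sequence of pairs $(e_i,e_{i+1})$ over the descents $i$, and $\mathrm{Dt}(e)$ the multiset of their tops $e_i$. Call $e$ *reduced* if it has no two consecutive ascents and does not end with an ascent.

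Let $\mathcal D_n=\mathbf I_n(>,\ne,>)$ be the set of $e\in\mathbf I_n$ avoiding 201 and 210. Let $\mathcal A_n,\mathcal B_n,\mathcal C_n$ be its subsets avoiding 110, 101, 100 respectively. Put $\mathcal S_n=\mathcal A_n\cap\mathcal B_n=\mathbf I_n(\ge,\ne,\ge)$.

### Previous results

- Lin conjectured that $\operatorname{asc}$ on $\mathcal A_n$ is distributed as $n-1-\operatorname{asc}$ on $\mathcal B_n$. Andrews and Chern [2] proved this. Mansour and Shattuck [9] reproved it and computed the joint generating functions with $\operatorname{des}$ on these two classes.
- Chen and Lin [3] gave a bijective proof. They showed that ascent sets are equidistributed on $\mathcal A_n$ and $\mathcal C_n$. Their main construction shows that $(\operatorname{asc},\mathrm{Dt})$ on $\mathcal C_n$ is distributed as $(n-1-\operatorname{asc},\mathrm{Dt})$ on $\mathcal B_n$ (Theorem 1.3). The same symmetry holds on $\mathcal B_n\cap\mathcal C_n$ (Corollary 1.4).
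- By a separate argument [3, Theorem 1.6], they proved for $\mathcal F=\mathcal D_n$ that
$$\sum_{e\in\mathcal F}t^{\operatorname{asc}e}=\sum_{e\in\mathcal F\text{ reduced}}t^{\operatorname{asc}e}(1+t)^{n-1-2\operatorname{asc}e}.\tag{1}$$
Kim and Lin [8] had proved γ-positivity for $\mathcal B_n\cap\mathcal C_n$ and $\mathcal S_n$. The generating function of $|\mathcal D_n|$ is known [4, 10, 11].
- The ascent polynomial of $\mathcal S_n$ is the descent polynomial of separable permutations; compare (5) below with the cubic equation in [7]. Fu, Lin and Zeng [7] conjectured that it is real-rooted. Z. Zhang recently proved this, together with interlacing for consecutive $n$; we rely on the account in [1].

### New results

**Theorem A.** For every $n\ge1$ and every real $q>0$, the polynomial
$$P_n(t)=\sum_{e\in\mathcal D_n}t^{\operatorname{asc}e}q^{\operatorname{des}e},$$
which has degree $n-1$, has $n-1$ distinct negative zeros. The same holds with $\mathcal S_n$ in place of $\mathcal D_n$.

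For palindromic polynomials with positive coefficients, real-rootedness is strictly stronger than γ-positivity. It also makes both the coefficients and the γ-coefficients log-concave. To our knowledge, Theorem A is new for $\mathcal D_n$ for every $q$, including $q=1$. For $\mathcal S_n$ the case $q=1$ is Zhang's, and our contribution is the extension to all $q>0$.

Let $T_{100}(e)$ be the set of descent tops $d$ such that $e$ has a subsequence $d,l,l$ with $l<d$. Define $T_{101}(e)$ likewise, using subsequences $d,l,d$.

**Theorem B.** There is an explicit involution $\Omega$ of $\mathcal D_n$ such that
$$(\operatorname{asc},\mathrm{Dt},T_{100},T_{101})(\Omega e)=(n-1-\operatorname{asc},\mathrm{Dt},T_{101},T_{100})(e).$$

The case $T_{100}=\varnothing$ is Theorem 1.3 of [3], and the case $T_{100}=T_{101}=\varnothing$ is its Corollary 1.4. Ignoring the three set-valued statistics gives the symmetry in its Theorem 1.6.

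**Theorem C.** For every sequence of pairs $\Pi$ and every set $U$, identity (1) holds for
$$\mathcal F=\{e\in\mathcal D_n:\ \mathrm{DP}(e)=\Pi,\ T_{100}(e)\cup T_{101}(e)=U\}.$$

We do not prove interlacing, nor real-rootedness for the non-palindromic classes $\mathcal A_n,\mathcal B_n,\mathcal C_n$.

Section 3 adapts the standard encoding of Łukasiewicz paths by two-coloured Motzkin paths, and uses a group action in the spirit of Foata and Strehl [5]. Section 4 uses the kernel method. Sections 5–7 locate zeros through the argument of a dominant singularity, an idea used for rational generating functions by Forgács and Tran [6]. The key point is that the jump across a radial branch cut stays in a half-plane. This determines signs for every $n$, with no asymptotics.

## 2. Blocks

*Block $v$* of a word $e$ is the possibly empty factor formed by the entries $e_i$ with $\max(e_1,\dots,e_i)=v$. Let $b_v$ be its length. A word of length $n$ is an inversion sequence exactly when
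$$b_0+\dots+b_v\ge v+1\qquad(0\le v<n).\tag{2}$$

The *shape* of block $v$ records $H$ for each entry equal to $v$ and $L$ for each smaller entry. A nonempty shape starts with $H$. Call $v$ *active* if its shape contains $L$, and let $0<d_1<\dots<d_K$ be the active values.

**Lemma 1.** An inversion sequence lies in $\mathcal D_n$ if and only if the $L$-entries of each block $d_j$ have a common value $l_j<d_j$, and for every $j<K$ either $l_{j+1}=l_j$ or $l_{j+1}\ge d_j$.

*Proof.* Avoiding 201 and 210 means that, for each entry, all later smaller entries are equal. This gives necessity.

Conversely, the conditions make the $l_j$ weakly increasing. Two entries that follow an entry $v$ and are smaller than it are $L$-entries of blocks $d_i\le d_j$, where $v\le d_i$. Then $l_i\le\dots\le l_j<d_i$, which forces $l_i=\dots=l_j$. ∎

We call the $l_j$ the *lows*. An element of $\mathcal D_n$ is specified by its shapes and its lows. The admissible lows depend only on the set of active values.

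Each nonempty block $v\ge1$ is entered by an ascent. The other ascents are the factors $LH$ of the shapes, and the descents are the factors $HL$. Thus the distinct descent tops are the $d_j$.

**Lemma 2.** Let $e\in\mathcal D_n$.

1. $d_j\in T_{100}(e)$ if and only if its shape has at least two $L$'s, or $j<K$ and $l_{j+1}=l_j$.
2. $d_j\in T_{101}(e)$ if and only if its shape contains $LH$, or $j<K$ and $l_{j+1}=d_j$.
3. $e$ avoids 100 if and only if $T_{100}(e)=\varnothing$, and likewise for 101.

*Proof.* The value $d_j$ first occurs at the start of its block, and all later smaller entries equal $l_j$. Since the lows weakly increase, part 1 follows.

After its block, $d_j$ can occur only as a low. By Lemma 1, the first such low must be $l_{j+1}$. This gives part 2.

In an occurrence $v,l,l$ or $v,l,v$, the middle entry lies in a block $d_j\ge v$. In the first case $d_j,l,l$ is also an occurrence. In the second case $d_j=v$, because $e$ avoids 201. ∎

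We use the weight
$$\operatorname{wt}(e)=x^{\operatorname{asc}e-\operatorname{des}e}\,y^{\operatorname{plat}e}\,r^{\operatorname{des}e}.$$
It is homogeneous of degree $n-1$ if $r$ has degree 2. At $(x,y,r)=(t,1,qt)$ it equals $t^{\operatorname{asc}e}q^{\operatorname{des}e}$.

The *code* of a nonempty shape records, for each adjacent pair of letters, $Y$ if they agree and $W$ if they differ. The code determines the shape. Block 0 has weight $y^{b_0-1}$. A nonempty block $v\ge1$ whose code has $i$ letters $W$ and $j$ letters $Y$ has weight, including its entering ascent,
$$x\,r^{i/2}y^j\quad(i\text{ even}),\qquad r^{(i+1)/2}y^j\quad(i\text{ odd}).\tag{3}$$

## 3. Proofs of Theorems B and C

### A path encoding

Start with a stack holding the $b_0-1$ letters $Y$ of the code of block 0. For $v=1,\dots,n-1$, draw one step as follows.

- If $b_v\ge2$, push the code of block $v$, with its first letter on top, and draw an up step.
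- If $b_v=1$, draw a level step labelled $X$.
- If $b_v=0$, pop a letter and use it as the label. Draw a down step if it is the last letter of the code of a block other than block 0. Otherwise draw a level step.

After step $v$ the stack has size $b_0+\dots+b_v-v-1$. By (2), we never pop an empty stack, and the stack ends empty. The result is a Motzkin path of length $n-1$ with these labels:

- level steps at height 0 carry $X$ or $Y$;
- other level steps carry $X$, $Y$ or $W$;
- down steps carry $Y$ or $W$.

This is a bijection from the admissible lists of shapes to such labelled paths. To invert it, call an up step together with its matching down step an *arch*. Assign each level step of positive height to the innermost arch enclosing it. The code of an up step consists of the labels other than $X$ on the level steps of its arch, followed by the label of its down step. The code of block 0 consists of the $Y$'s at height 0, and the $X$'s give the blocks of length 1. Running the stack procedure on these data returns the path.

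Suppose an arch has $k$ level steps labelled $W$. By (3), $\operatorname{wt}(e)$ is the product of $x$ for each level step $X$, of $y$ for each level step $Y$, and of the following factor for each arch:

| | down label $Y$ | down label $W$ |
|---|---|---|
| $k$ even | $xy\,r^{k/2}$ | $r^{k/2+1}$ |
| $k$ odd | $y\,r^{(k+1)/2}$ | $x\,r^{(k+1)/2}$ |

Call a step *free* if it is a level step labelled $X$ or $Y$, or the down step of an arch with $k$ odd. To *switch* a free step, exchange $X\leftrightarrow Y$ on a level step, or $Y\leftrightarrow W$ on a down step.

A switch exchanges one factor $x$ with one factor $y$. It preserves every $k$, the set of free steps, and the number of descents in each block. In particular it preserves the active values, so we can keep the lows unchanged. The switches are therefore commuting involutions that preserve $\mathrm{DP}$.

### Proof of Theorem C

An active shape has the form $H^aL$ exactly when $k=0$. By Lemma 2, $d_j\in T_{100}\cup T_{101}$ exactly when its arch has $k\ge1$, or $j<K$ and $l_{j+1}\in\{l_j,d_j\}$. Hence $\mathcal F$ is a union of orbits under switching.

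An orbit with $f$ free steps has a unique element $e$ in which all of them are labelled $Y$. Its weight has the form $(xy)^jr^{\operatorname{des}e}y^f$. Thus $\operatorname{asc}e=j+\operatorname{des}e$ and $f=n-1-2\operatorname{asc}e$. The orbit contributes $t^{\operatorname{asc}e}(1+t)^f$ to the left side of (1).

All free steps are labelled $Y$ exactly when no block $v\ge1$ has length 1 and no shape ends in $LH$. Every ascent ends at an $H$. An $H$ is followed by an ascent, or by the end of the word, exactly when it ends its block. So the condition says precisely that $e$ is reduced. ∎

### Proof of Theorem B

Define three involutions of $\mathcal D_n$.

- $\Sigma$ switches all free steps.
- $\tau$ replaces every shape $H^aL^bH^c$ with $a,b,c\ge1$ by $H^aL^cH^b$. It keeps all other shapes and all lows.
- For $j<K$, let the $j$th *link* be $*$ if $l_{j+1}=l_j$, and $l_{j+1}$ otherwise. By Lemma 1, the lows correspond to independent choices of $l_1\in[0,d_1)$ and of links in $\{*\}\cup[d_j,d_{j+1})$. The map $\Lambda$ exchanges $*$ and $d_j$ in the $j$th link, for every $j$. It keeps $l_1$ and all shapes.

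Put $\Omega=\Lambda\tau\Sigma\tau$. Since $\Lambda$ commutes with $\tau$ and $\Sigma$, this is an involution. All three maps preserve $\mathrm{Dt}$. The maps $\tau$ and $\Lambda$ preserve the weight, while $\Sigma$ exchanges $x$ and $y$. Hence
$$\operatorname{asc}\Omega e=\operatorname{des}e+\operatorname{plat}e=n-1-\operatorname{asc}e.$$

Divide the active shapes into four types:

- type 0: $H^aL$;
- type 1: $H^aL^b$ with $b\ge2$;
- type 2: $H^aLH^c$ with $c\ge1$;
- type 3: all others.

Types 1 and 3 are the shapes with at least two $L$'s. Types 2 and 3 are those containing $LH$.

The map $\Sigma$ preserves type 0, where $k=0$. For $k=1$ it exchanges type 1 with the shapes $H^aL^bH$. The map $\tau$ exchanges the latter shapes with type 2, and fixes types 0 and 1. So $\tau\Sigma\tau$ preserves type 0, exchanges types 1 and 2, and therefore preserves type 3. By Lemma 2 and the definition of $\Lambda$, the map $\Omega$ exchanges $T_{100}$ and $T_{101}$. ∎

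For example, $\Omega(0,0,0,0,3,3,0,3,3,3,4,6)=(0,1,2,3,3,3,0,0,5,8,9,11)$.

## 4. Generating functions

Let $E(z)=\sum_{n\ge1}E_nz^n$ and $S(z)=\sum_{n\ge1}S_nz^n$, where $E_n$ and $S_n$ are the total weights of $\mathcal D_n$ and $\mathcal S_n$.

**Proposition 3.** With $\Delta_\pm=1-2(x+y\pm2\sqrt r)z+(x-y)^2z^2$, we have
$$E=\frac{4z}{2-2(x+y)z+\sqrt{\Delta_+}+\sqrt{\Delta_-}},\tag{4}$$
$$S=z(1+xS)(1+yS)+rS^3.\tag{5}$$

*Proof of (4).* Let $u$ record the length of a block, and put $p=u/(1-yu)$. By (3), an inactive block $v\ge1$, possibly empty, has generating function $f=1+xp$. An active block has generating function $g=frp^2/(1-rp^2)$.

Mark the nonzero values that occur as lows. By Lemma 1, choosing the lows amounts to placing at most one mark in each of $[1,d_1),[d_1,d_2),\dots,[d_{K-1},d_K)$, and none elsewhere.

Scan the values in increasing order. Use state 2 when a mark has been placed at or after the latest active value (anywhere, if no active value has occurred yet). Use state 1 otherwise. The scan starts and ends in state 1, and its transfer matrix is
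$$M(u)=f\begin{pmatrix}1&1\\0&1\end{pmatrix}+g\begin{pmatrix}1&1\\1&1\end{pmatrix}
=\frac{f}{1-rp^2}\begin{pmatrix}1&1\\rp^2&1\end{pmatrix}.$$

Let the row vector $V(u)$ count, by final state, the weighted choices for blocks $0,\dots,j-1$ that satisfy (2) so far. Each choice has the extra factor $z^ju^{b_0+\dots+b_{j-1}-j}$, and we sum over $j\ge1$. Then $V(0)=(E,E^*)$ for some series $E^*$. With initial vector $\iota=(1,0)$, appending a block gives
$$V(u)=\frac{z\,\iota}{1-yu}+\frac zu\bigl(V(u)M(u)-V(0)M(0)\bigr).$$
Consequently, if $u=z+O(z^2)$ is a power series and $zM(u)\xi=u\xi$, then
$$V(0)M(0)\xi=p\,\iota\xi.\tag{6}$$

For $s=\pm\sqrt r$, the vector $\xi=(1,sp)^T$ is an eigenvector of $M(u)$ with eigenvalue $f/(1-sp)$. Since $u=p/(1+yp)$, we may apply (6) to the series $p=p_\pm=z+O(z^2)$ defined by
$$p(1-sp)=z(1+xp)(1+yp).$$
This gives $E/p_\pm\pm\sqrt r\,(E+E^*)=1$, so $E=2/(1/p_++1/p_-)$. Solving the quadratic gives $1/p_\pm=(1-(x+y)z+\sqrt{\Delta_\pm})/(2z)$, which proves (4).

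*Proof of (5).* Consider an occurrence $v,v,l$ of 110 in $e\in\mathcal D_n$. Its last entry is a low $l_j$ with $d_j\ge v$. Since the lows weakly increase, both copies of $v$ are $H$-entries. Together with Lemma 2, this shows that $e\in\mathcal S_n$ exactly when:

- every active shape is $HL^a$;
- no $l_{j+1}$ equals $d_j$;
- every inactive block $v$ with $l_j<v<d_j$ for some $j$ has length at most 1.

Now let the state after $v$ be 2 if $l_j\le v<d_j$ for some $j$, and 1 otherwise. A transition $1\to2$ occurs at a new low. A transition $2\to1$ occurs at the last active block using that low. An active block has generating function $rup$. We obtain (6) with $V(0)=(S,S^*)$ and
$$\iota=(1,1),\qquad M(u)=\begin{pmatrix}f&f\\rup&1+xu+rup\end{pmatrix}.$$

Put $w=1/z$, $F=zf/u$, $\lambda=w-x-y-1/p$ and $\xi=(F,1-F)^T$. The first row of $zM\xi=u\xi$ holds identically. The second says $(1-F)\lambda=rp$. Since $1-F=zp(\lambda/p-xy)$, it is equivalent to
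$$w(\lambda^2-r)=\lambda(\lambda+x)(\lambda+y).\tag{7}$$

This cubic has two power series roots $\lambda_\pm=\pm\sqrt r+O(z)$, and both give $u=z+O(z^2)$. For each, (6) reads $S+S^*(1-F)=p$, that is,
$$S\lambda^2+\bigl(1-(w-x-y)S\bigr)\lambda-rS^*=0.$$
Thus $\lambda_++\lambda_-=w-x-y-1/S$. The three roots of (7) sum to $w-x-y$, so the third root is $1/S$. This is (5). ∎

## 5. A sign criterion

Fix $n$ and $q>0$, and put $N=\lfloor(n-1)/2\rfloor$. Both polynomials in Theorem A have the form
$$P(t)=\sum_{j=0}^N\gamma_jt^j(1+t)^{n-1-2j},\qquad\gamma_0=1,\quad\gamma_N>0.\tag{8}$$

For $\mathcal D_n$ this follows from Theorem C. The reduced word $0,1,1,\dots,N,N$, with an extra initial 0 if $n$ is even, gives $\gamma_N>0$, even at $q=0$. For $\mathcal S_n$, equation (5) shows that $S_n$ is a polynomial in $x+y$, $xy$ and $r$ with nonnegative coefficients. It equals $E_n$ at $r=0$, so again $\gamma_N>0$.

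**Lemma 4.** Let $P$ satisfy (8). Let $\theta$ be a continuous real function on $(-1,0)$, with limit $0$ at $0$ and limit $\pi/2$ at $-1$. Suppose that $0<\theta_1<\dots<\theta_N<\pi/2$, and that $(-1)^{j-1}P(t)>0$ whenever $\theta(t)=\theta_j$. Then $P$ has $n-1$ distinct negative zeros.

*Proof.* Choose successively $0>t_1>\dots>t_N>-1$ with $\theta(t_j)=\theta_j$. By (8), $P$ has sign $(-1)^N$ just to the right of $-1$. So $P$ has $N$ distinct zeros in $(-1,0)$. Their reciprocals are also zeros, and $-1$ is a zero when $n$ is even. ∎

## 6. Proof of Theorem A for $\mathcal D_n$

### 6.1 Normalization

For $-1<t<0$, take $x=t/(1-t)$, $y=1/(1-t)$ and $r=qxy$. Then $P_n(t)=(1-t)^{n-1}E_n$. Put
$$c=x+y\in(0,1),\qquad\sigma=\sqrt{1-c^2},\qquad\kappa=\sigma\sqrt q.$$
Then $y-x=1$ and $4r=-\kappa^2$.

There is a unique $w_1=\rho e^{i\theta}$ with $\rho>1$, $0<\theta<\pi/2$ and $w_1+1/w_1=2(c+i\kappa)$. It depends continuously on $t$. Put
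$$k=\frac{\rho+\rho^{-1}}2,\qquad h=\frac{\rho-\rho^{-1}}2,\qquad\beta=\frac\pi4-\frac\theta2.$$
Then $c=k\cos\theta$. As $t\to0$ we have $w_1\to1$, so $\theta\to0$. As $t\to-1$ we have $c\to0$, so $\theta\to\pi/2$. From $c<1$ and $k^2-h^2=1$ we get
$$h\cos\theta<\sin\theta,\qquad h<k\sin\theta.\tag{9}$$

Slit the $w$-plane along the segments $[0,w_1]$ and $[0,\bar w_1]$. On the slit plane define, with principal square roots,
$$a=w\sqrt{1-\frac{w_1}w}\sqrt{1-\frac1{w_1w}},\qquad b=w\sqrt{1-\frac{\bar w_1}w}\sqrt{1-\frac1{\bar w_1w}},\qquad m=w-c.$$
These functions are holomorphic and extend continuously to each side of the slits. They satisfy $b(\bar w)=\overline{a(w)}$ and
$$a^2=m^2+\sigma^2-2i\kappa w,\qquad b^2=m^2+\sigma^2+2i\kappa w.\tag{10}$$
By (4), for large $|w|$,
$$\Phi(w):=\frac4{2m+a+b}=\sum_{n\ge1}E_nw^{-n}.$$

### 6.2 There are no poles

**Lemma 5.** The function $2m+a+b$ vanishes neither on the slit plane nor on either side of the slits.

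*Proof.* At a zero, (10) gives $m^2+mb+i\kappa w=0$. Here $m\ne0$, since otherwise both $w=0$ and $w=c$. So $b=-m-i\kappa w/m$. Squaring gives $\sigma^2m^2+\kappa^2w^2=0$.

By conjugate symmetry we may assume $\sigma m=i\kappa w$, that is, $w=w_0:=c\sigma/(\sigma-i\kappa)$. Then $b=-m-\sigma$, so $\operatorname{Im}b(w_0)<0$.

Consider the ray from $w_0$ to infinity given by $w=\xi(1+i\kappa/\sigma)$ with $\xi\ge c\sigma^2/(\sigma^2+\kappa^2)$. On it,
$$\operatorname{Im}b^2=\frac{2\kappa\xi}{\sigma}(\xi-c+\sigma).$$
This vanishes only at $\xi=c-\sigma$. If that point is on the ray, then $(c-\sigma)\kappa^2\ge\sigma^3$. In that case $c>\sigma$, and at that point
$$\operatorname{Re}b^2=2\sigma^2-\frac{\kappa^2(c-\sigma)(c+\sigma)}{\sigma^2}\le\sigma(\sigma-c)<0.$$
So $b^2\notin[0,\infty)$ on the whole ray.

In the upper half-plane, the formula for $b$ is holomorphic off $[0,e^{i\theta}/\rho]$. If the ray met this segment, it would contain the endpoint $e^{i\theta}/\rho$, where $b=0$. Hence $b$ is continuous and never real on the ray. Since $b\sim w$ at infinity, $\operatorname{Im}b(w_0)>0$, a contradiction. ∎

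For $0<\lambda<\rho$, let $J(\lambda)$ be the limit of $\Phi$ at $\lambda e^{i\theta}$ from the side $\arg w<\theta$, minus its limit from the other side. By Lemma 5, we may shrink the circle in $E_n=\frac1{2\pi i}\oint\Phi(w)w^{n-1}dw$ onto the slits. Their contributions are complex conjugates, so
$$E_n=\frac1\pi\operatorname{Im}\left(e^{in\theta}\int_0^\rho J(\lambda)\lambda^{n-1}\,d\lambda\right).\tag{11}$$

### 6.3 The jump stays in a half-plane

**Lemma 6.** For $0<\lambda<\rho$ with $\lambda\ne1/\rho$, we have $\operatorname{Im}(e^{-i\beta}J(\lambda))<0$.

*Proof.* We write a positive multiple of $1/J$ as a sum of terms in the open half-plane
$$\mathcal H=\{\zeta\ne0:\ -\beta<\arg\zeta<\pi-\beta\}.$$
This suffices, since $\mathcal H$ is closed under addition.

Let $w=\lambda e^{i\theta}$, and let $a,b$ denote the limits from the side $\arg w<\theta$. For $u>0$ put
$$\alpha(u)=-\tfrac12\operatorname{Arg}(1-ue^{2i\theta}).$$
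This function increases from $0$ to $2\beta$, and $\alpha(1)=\beta$. Moreover, $e^{i\theta}\sqrt{1-e^{-2i\theta}/u}$ has argument $\pi/2-\alpha(u)$.

Set $A=\alpha(\lambda\rho)$ and $B=\alpha(\lambda/\rho)$. On our side of the slit, a negative radicand in the definition of $a$ or $b$ is approached from below. Its square root therefore has argument $-\pi/2$. Hence
$$\arg a=-A,\qquad
\arg b=\begin{cases}-B,&\lambda<1/\rho,\\ \pi/2-B,&\lambda>1/\rho.\end{cases}$$
Across the slit, $a$ changes sign, while $b$ changes sign only when $\lambda<1/\rho$.

*Case 1: $\lambda<1/\rho$.* Here $A,B\in(0,\beta)$, so $R=(a+b)/2$ has argument $-D$ with $0<D<\beta$. Put $R'=(b-a)/2$. By (10), $RR'=i\kappa w$ and $R^2+R'^2=m^2+\sigma^2$. Since $J=2/(m+R)-2/(m-R)$,
$$\frac4J=\frac{R^2-m^2}R=\frac{\sigma^2}R+\frac{\kappa^2w^2}{R^3}.$$
The two terms have arguments $D$ and $2\theta+3D$. Both lie in $(0,2\theta+3\beta)=(0,\pi-\beta)$.

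*Case 2: $1/\rho<\lambda<\rho$.* Here $0<B<\beta<A<2\beta$. Since $J=4/(2m+b+a)-4/(2m+b-a)$, equation (10) gives
$$\frac2J=-\frac{i\kappa w}a-\frac{mb}a-\frac{m^2}a.$$
Write $\arg m=\pi/2+\nu$ with $|\nu|<\pi/2$. The three terms have arguments
$$A-2\beta,\qquad\nu+A-B,\qquad2\nu+A.\tag{12}$$

We have $m=(\lambda-k)\cos\theta+i\lambda\sin\theta$, so $\tan\nu=(k/\lambda-1)\cot\theta$. For $k-h\le\lambda\le k+h$, the second inequality in (9) gives
$$-\tan\beta=-\frac{\cos\theta}{1+\sin\theta}<\tan\nu<\frac{\cos\theta}{1-\sin\theta}=\cot\beta.$$
Thus $-\beta<\nu<\pi/2-\beta$.

The first angle in (12) lies in $(-\beta,0)$. The second lies in $(-\beta,\pi/2+\beta)$, and $\pi/2+\beta<\pi-\beta$. The third exceeds $-\beta$. It remains to show that $2\nu+A<\pi-\beta$.

This inequality holds at $\lambda=1/\rho$, where $A=\beta$. We show that $2\nu+A$ decreases on $[1/\rho,\rho]$. There the first inequality in (9) gives
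$$|m|^2\le(1+\lambda^2)\sin^2\theta\le2k\lambda\sin^2\theta.$$
Also $|1-\lambda\rho e^{2i\theta}|^2\ge4\lambda\rho\sin^2\theta$. Therefore
$$\frac{d\nu}{d\lambda}=-\frac{c\sin\theta}{|m|^2}\le-\frac{\cot\theta}{2\lambda},\qquad
\frac{dA}{d\lambda}=\frac{\rho\sin\theta\cos\theta}{|1-\lambda\rho e^{2i\theta}|^2}\le\frac{\cot\theta}{4\lambda}.$$
So $2\nu+A$ is decreasing, and all three terms lie in $\mathcal H$. ∎

### 6.4 Conclusion

For $1\le j\le N$ let
$$\theta_j=\frac{(j-\frac14)\pi}{n-\frac12}\in(0,\pi/2).$$
If $\theta=\theta_j$, then $n\theta+\beta=j\pi$, so $e^{in\theta}=(-1)^je^{-i\beta}$. By (11) and Lemma 6, $(-1)^{j-1}E_n>0$. Lemma 4 completes the proof for $\mathcal D_n$. ∎

## 7. Proof of Theorem A for $\mathcal S_n$

For $-1<t<0$, now take $x=t/\sqrt{-qt}$, $y=1/\sqrt{-qt}$ and $r=-1$. Then $S_n$ is a positive multiple of the polynomial in question. Put $\varepsilon=1/q$ and $c=(1+t)/\sqrt{-qt}$. By (5), $S$ is the local inverse at 0 of
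$$Z(v)=\frac{v(1+v^2)}{1+cv-\varepsilon v^2}.$$
The finite poles of $Z$ are real, say $v_-<0<v_+$. The equation $Z(v)=z$ is
$$v^3+\varepsilon zv^2+(1-cz)v-z=0.\tag{13}$$

**The roots.** Let $\mathbb H$ be the open upper half-plane. For $z\in\mathbb H$, no root of (13) is real. For small $z$ the roots are $z+O(z^2)$ and $\pm i+O(z)$. Hence, for every $z\in\mathbb H$, exactly two roots $v_1,v_2$ lie in $\mathbb H$, counted with multiplicity.

As $z\to\infty$, two roots tend to $v_\pm$ and one tends to infinity. The large root is in the lower half-plane, because $Z(v)=-v/\varepsilon+O(1)$ has real coefficients and is conformal at infinity. Thus $v_1,v_2$ are bounded on $\mathbb H$.

**The critical points.** They are the solutions of
$$2c=\varepsilon v-\frac{3+\varepsilon}v-\frac1{v^3}.$$
The right side has positive derivative and maps each real half-line onto $\mathbb R$. So there are exactly two real critical points, and a pair $v_0,\bar v_0$ with $v_0\in\mathbb H$.

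Put $z_0=Z(v_0)$. It is not real, since a real cubic cannot have two double roots. It is not in the lower half-plane, since then only one root would lie in $\mathbb H$. So $\theta=\arg z_0\in(0,\pi)$, and $\theta$ is continuous in $c$.

At $c=0$, the function $Z$ is odd and $v_0$ is purely imaginary, so $\theta=\pi/2$. As $c\to\infty$, three critical points tend to 0, and these include $v_0$ and $\bar v_0$. The double-root condition gives $z_0=(1+3v_0^2)/(c-2\varepsilon v_0)$. Hence $cz_0\to1$ and $\theta\to0$. So $\theta(t)$ has the limits required in Lemma 4.

**Continuation.** The function $Z$ tends to $-\infty$ at both ends of $(v_+,\infty)$, and to $+\infty$ at both ends of $(-\infty,v_-)$. These intervals therefore contain the two real critical points. So $Z$ maps $(v_-,v_+)$ onto $\mathbb R$ with positive derivative, and $S$ continues analytically along all of $\mathbb R$.

By the monodromy theorem, $S$ extends holomorphically to the plane slit along $z_0[1,\infty)$ and $\bar z_0[1,\infty)$. In $\mathbb H$ its value is $v_1$ or $v_2$, so $S$ is bounded.

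On the upper slit, let $J$ be the limit of $S$ from the side $\arg z<\theta$, minus its limit from the other side. Since $S(z)\to v_\pm$ as $z\to\pm\infty$ along $\mathbb R$, continuity along large arcs gives $J\to v_+-v_->0$ at infinity. The roots are simple on the open slit, so the two limits differ everywhere on it. Thus $J^2=D$ there, where $D(z)=(v_1-v_2)^2$.

**The jump has positive real part.** The function $D$ is bounded and vanishes only at $z_0$. It is holomorphic on $\mathbb H$, because it is symmetric in $v_1,v_2$ and the third root is simple. So
$$Q(z)=\frac{zD(z)}{(z-z_0)(z-\bar z_0)}$$
is holomorphic on $\mathbb H$, is not identically zero, and tends to 0 at infinity.

Let $z\to\xi\in\mathbb R$, and take any limit of the pair $\{v_1,v_2\}$. If both members are real, the corresponding limit of $Q$ is real. Otherwise the pair is $\{u,\omega\}$, where $u\in\mathbb R$, $\omega\in\mathbb H$ and $\bar\omega$ are the roots of (13) at $\xi$. Then
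$$u|\omega|^2=\xi,\qquad u+2\operatorname{Re}\omega=-\varepsilon\xi.$$
In particular $u\xi\ge0$, and
$$\operatorname{Im}\bigl(\xi(\omega-u)^2\bigr)=-(\varepsilon\xi^2+3u\xi)\operatorname{Im}\omega\le0.$$
The denominator of $Q$ is positive on $\mathbb R$. The maximum principle now gives $\operatorname{Im}Q<0$ on $\mathbb H$.

At $z=\mu z_0$ with $\mu>1$,
$$J^2=(1-1/\mu)\,Q(z)\,(z-\bar z_0).$$
The last two factors have arguments in $(-\pi,0)$ and $(0,\pi)$, so $J^2\notin(-\infty,0]$. Thus $\operatorname{Re}J$ never vanishes on the open slit. It is positive near infinity, hence positive throughout.

**Conclusion.** Expand the circle in Cauchy's formula for $S_n$ onto the two slits. The arcs at infinity contribute nothing, since $S$ is bounded and $n\ge1$. This gives
$$S_n=\frac1\pi\operatorname{Im}\left(e^{in\theta}\int_{|z_0|}^\infty\overline{J(\lambda e^{i\theta})}\,\lambda^{-n-1}\,d\lambda\right).$$
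At $\theta=\theta_j=(j-\frac12)\pi/n$, for $1\le j\le N$, we have $e^{in\theta}=(-1)^{j-1}i$. Hence $(-1)^{j-1}S_n>0$, and Lemma 4 completes the proof of Theorem A. ∎
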